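\documentclass[12pt]{article}
\usepackage{amsfonts,latexsym,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mm}{\mathcal{M}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\sfin}{\square^{\mbox{\tiny\it fin}}_{\lambda,D}}
\newcommand{\ssm}{\square^{\mbox{\tiny\it small}}_{\lambda,W}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Regular Ultrapowers and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Problems 18 and 19 of Chang and Keisler ask whether a regular ultrafilter on
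$\lambda$ gives isomorphic ultrapowers to elementarily equivalent models of
size at most $\lambda$, and whether its ultrapowers are
$\lambda^{++}$-universal. Kennedy, Shelah and V\"a\"an\"anen showed that both
can fail above a strongly compact cardinal. We ask for which countable
theories they fail, and find that the dividing line is stability. We prove in
$ZFC$ that if $\lambda^{\aleph_0}=\lambda$, then every regular ultrapower over
$\lambda$ of a stable model is universal for models of size $2^\lambda$. Above
a strongly compact cardinal, on the other hand, a single regular ultrafilter
refutes Problem 19 for every countable unstable model, for instance for the
order of the rationals. Relative to a supercompact cardinal it is consistent
that for one regular ultrafilter each of the two problems has a positive
answer for exactly the stable theories.
\end{abstract}

\section{Introduction}\label{sec1}

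An ultrafilter $D$ on an infinite cardinal $\lambda$ is {\em regular} if it
contains a {\em regular family}, that is, sets $A_\alpha$, $\alpha<\lambda$,
such that each point belongs to $A_\alpha$ for only finitely many $\alpha$. A
model is {\em $\mu$-universal} if every model of its theory of size $<\mu$ can
be elementarily embedded into it. Keisler showed that regular ultrapowers over
$\lambda$ are $\lambda^+$-universal. Chang and Keisler \cite{CK} asked whether
the following hold for all regular ultrafilters $D$ on $\lambda$ and all
vocabularies of size $\le\lambda$:

\begin{description}
\item[Problem 18] Whenever $\mm\equiv\mn$ have size $\le\lambda$, the
ultrapowers $\mm^\lambda/D$ and $\mn^\lambda/D$ are isomorphic.
\item[Problem 19] The ultrapower $\mm^\lambda/D$ of any infinite model is
$\lambda^{++}$-universal.
\end{description}

Kennedy and Shelah \cite{KS1,KS2} proved that for a given $D$ the second
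statement is equivalent to a finite square principle $\sfin$, and that this
principle also gives the first statement if $2^\lambda=\lambda^+$. They
derived $\sfin$ from the transfer principle
$(\aleph_1,\aleph_0)\to(\lambda^+,\lambda)$, so that both answers are positive
in $L$. Kennedy, Shelah and V\"a\"an\"anen proved $\sfin$ in $ZFC$ for the
doubly$^+$ regular filters on regular uncountable cardinals \cite{KSV2}. In
\cite{KSV1} they found regular ultrafilters, on singular cardinals above a
strongly compact cardinal, for which $\sfin$ fails and both problems have a
negative answer.

These results concern all theories at once. The model used in \cite{KS2} to
turn a failure of $\sfin$ into a failure of universality is made for that
purpose, and both it and its vocabulary have size $\lambda$. It tells us
nothing about the ultrapowers of, say, the rational order or the real field.
In this paper we consider the two problems one theory at a time. From now on
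{\em vocabularies are countable, and theories are complete and have infinite
models.}

What was known on the positive side for arbitrary regular ultrafilters comes
from saturation. Let $\mu(D)$ be the least infinite cardinality of an
ultraproduct of finite sets modulo $D$. Shelah \cite[VI.5]{Sh} proved, for a
regular ultrafilter $D$ on $\lambda$ and a model $\mm$ of a stable theory $T$:

\begin{description}
\item[$(*)$] $\mm^\lambda/D$ is $\lambda^+$-saturated if and only if $T$ does
not have the finite cover property or $\mu(D)>\lambda$.
\end{description}

\noindent A $\lambda^+$-saturated model is $\lambda^{++}$-universal. However,
on every $\lambda$ there is a regular $D$ with $\mu(D)=2^{\aleph_0}$
\cite[VI.3.12]{Sh}, so $(*)$ does not settle Problem 19 for stable theories.
Our first theorem says that these ultrapowers, saturated or not, have highly
saturated submodels.

\begin{theorem}\label{stable}
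Suppose $D$ is a regular ultrafilter on $\lambda$, $\mm\models T$, and one of
the following holds:
\begin{description}
\item[(a)] $T$ is stable and $\lambda^{\aleph_0}=\lambda$.
\item[(b)] $T$ is superstable and $\lambda\ge 2^{\aleph_0}$.
\end{description}
Then $\mm^\lambda/D$ has a $2^\lambda$-saturated elementary submodel. In
particular it is $(2^\lambda)^+$-universal.
\end{theorem}

The second theorem says that no unstable theory can be added.

\begin{theorem}\label{unstable}
Suppose $\kappa$ is strongly compact and $\lambda>\kappa$ is a strong limit
cardinal with $\cof(\lambda)<\kappa$. Then there is a regular ultrafilter $D$
on $\lambda$ such that if $\mm$ has size $<\lambda$ and an unstable theory,
then $\mm^\lambda/D$ is not $\lambda^{++}$-universal.
\end{theorem}

This applies to the rational order, the real field, the standard model of
arithmetic and the random graph. A strong limit cardinal of uncountable
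cofinality satisfies $\lambda^{\aleph_0}=\lambda$, so the two theorems together
give a complete answer to Problem 19 at such cardinals, and a new
characterization of stability:

\begin{corollary}\label{dichotomy}
Suppose $\kappa$ is strongly compact and $\lambda>\kappa$ is a strong limit
cardinal with $\aleph_0<\cof(\lambda)<\kappa$. A theory $T$ is stable if and
only if $\mm^\lambda/D$ is $\lambda^{++}$-universal for every $\mm\models T$
and every regular ultrafilter $D$ on $\lambda$.
\end{corollary}

Finally we bring in Problem 18.

\begin{theorem}\label{both}
If the existence of a supercompact cardinal is consistent, then so is the
following. There are a cardinal $\lambda$ with $2^\lambda=\lambda^+$ and a
regular ultrafilter $D$ on $\lambda$ such that for every theory $T$ the
following are equivalent:
\begin{description}
\item[(a)] $T$ is stable.
\item[(b)] $\mm^\lambda/D$ is $\lambda^{++}$-universal for every
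$\mm\models T$.
\item[(c)] $\mm^\lambda/D$ is $\lambda^{++}$-universal for some countable
$\mm\models T$.
\item[(d)] $\mm^\lambda/D\cong\mn^\lambda/D$ for all models $\mm,\mn$ of $T$
of size $\le\lambda$.
\end{description}
\end{theorem}

Some large cardinal assumption is needed for the negative results. They imply
the failure of $\sfin$ at a singular strong limit cardinal, and hence the
failure of $\square_\lambda$ (see the introduction of \cite{KSV2}).

The paper is organized as follows. In Section~\ref{sec2} we introduce
approximations of one model in another, and show that they survive the
formation of long iterated ultrapowers. Section~\ref{sec3} uses this to prove
Theorem~\ref{stable}. In Section~\ref{sec4} we prove Theorem~\ref{unstable} by
counting average types. Section~\ref{sec5} contains the forcing argument for
Theorem~\ref{both}. Section~\ref{sec6} lists the cases that remain open.

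\section{Approximations}\label{sec2}

The finite square principle builds an embedding into an ultrapower one element
at a time. We cannot appeal to it, so we shall describe the whole embedding at
once, modulo a filter with few generators. All filters are proper.

\begin{definition}
An {\em approximation of $\mn$ in $\mm$} is a triple $(I,F,h)$, where $F$ is a
filter on the set $I$, $h:N\to M^I$, and
$$\mn\models\varphi(a_1,\ldots,a_r)\ \Rightarrow\
\{i\in I:\mm\models\varphi(h(a_1)(i),\ldots,h(a_r)(i))\}\in F$$
for all first order $\varphi$ and all $a_1,\ldots,a_r\in N$. Its {\em weight}
is the least cardinality of a base of $F$.
\end{definition}

There is no restriction on the size of $I$ or of $N$.

\begin{lemma}\label{embed}
If $\mn$ has an approximation in $\mm$ of weight $\le\lambda$, then $\mn$ can
be elementarily embedded into $\mm^\lambda/D$ for every regular ultrafilter
$D$ on $\lambda$.
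\end{lemma}

\pf Let $(I,F,h)$ be the approximation, $\{X_\alpha:\alpha<\lambda\}$ a base
of $F$, and $\{A_\alpha:\alpha<\lambda\}$ a regular family in $D$. For
$\xi<\lambda$ choose $\pi(\xi)\in I$ belonging to each of the finitely many
$X_\alpha$ with $\xi\in A_\alpha$. Then
$A_\alpha\subseteq\pi^{-1}[X_\alpha]$, so $\pi^{-1}[X]\in D$ for all $X\in F$.
By \L o\'s's Theorem the map $a\mapsto (h(a)\circ\pi)/D$ is elementary. \qed

We recall the iterated ultrapowers of Gaifman (see \cite[6.5]{CK}). Fix a
non-principal ultrafilter $U$ on $\omega$. Let $U^0$ be the ultrafilter on the
one-point set $\omega^0$, and for $Y\subseteq\omega^{n+1}$ let
$$Y\in U^{n+1}\iff\{k:\{\bar m\in\omega^n:(\bar m,k)\in Y\}\in U^n\}\in U.$$
The projection of $\omega^k$ to any $n$ of its coordinates, taken in
increasing order, maps $U^k$ to $U^n$. For a model $\mn$ and a linear order
$J$, the iterated ultrapower $\mn^{[J]}$ consists of elements $[f,\bar t\,]$,
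where $\bar t=(t_1,\ldots,t_n)$ is an increasing tuple from $J$ and
$f:\omega^n\to N$. Adding dummy variables to $f$, with the corresponding
entries of $\bar t$, does not change the element. So finitely many elements
can always be written with the same $\bar t$. We use these standard
properties:

\begin{description}
\item[(I1)] $\mn^{[J]}\models\varphi([f_1,\bar t\,],\ldots,[f_r,\bar t\,])$ if
and only if
$$\{\bar m\in\omega^n:\mn\models\varphi(f_1(\bar m),\ldots,f_r(\bar m))\}
\in U^n.$$
\item[(I2)] $\mn\preccurlyeq\mn^{[J']}\preccurlyeq\mn^{[J]}$ for
$J'\subseteq J$, where the elements of $N$ are identified with those having
$n=0$. Moreover $\mn^{[\{t\}]}\cong\mn^\omega/U$, and this model is
$\aleph_1$-saturated.
\item[(I3)] If $v\subseteq J$ is finite and all elements of $J'\subseteq J$
lie above $v$, then $\mn^{[v\cup J']}$ and $(\mn^{[v]})^{[J']}$ are isomorphic
over $\mn^{[v]}$.
\end{description}

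In this section and the next, $J$ is the set of non-constant functions
$\lambda\to 2$ with the lexicographic order. Every element of $J$ has
$2^\lambda$ elements above it. For distinct $t,t'\in J$ let $\Delta(t,t')$ be
the least ordinal at which they differ. Let $G$ be the set of all functions
$g:J\to\omega$ with finite range. We write $\|g\|$ for the largest value of
$g$, and $g(\bar t\,)$ for $(g(t_1),\ldots,g(t_n))$.

The following lemma is the main step. Although $J$ has size $2^\lambda$, it
contributes only $\lambda$ to the weight.

\begin{lemma}\label{step}
Let $(I,F,h)$ be an approximation of $\mn$ in $\mm$ of weight $\mu$. Then
there is an approximation $(I\times G,F',h')$ of $\mn^{[J]}$ in $\mm$ such
that
\begin{description}
\item[(a)] its weight is at most $\lambda+(\mu+1)^{\aleph_0}$,
\item[(b)] $X\times G\in F'$ for all $X\in F$,
\item[(c)] $h'(a)(i,g)=h(a)(i)$ for all $a\in N$, $i\in I$ and $g\in G$.
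\end{description}
\end{lemma}

\pf Say that a finite set $s\subseteq\lambda$ {\em separates} an increasing
tuple $(t_1,\ldots,t_n)$ from $J$ if $\Delta(t_j,t_{j+1})\in s$ for
$1\le j<n$. For such $s$, and for $n<\omega$ and $Y\in U^n$, let
$$G(s,Y)=\{g\in G: g(\bar t\,)\in Y\mbox{ for every increasing $n$-tuple
$\bar t$ separated by $s$}\}.$$

\noindent{\bf Claim:} The sets $G(s,Y)$ have the finite intersection property.
\medskip

Let $s_j$ and $Y_j\in U^{n_j}$, $j<r$, be given. Put $s=\bigcup_{j<r}s_j$ and
$k=2^{|s|}$. For $U^k$-almost all $(m_1,\ldots,m_k)$, every subsequence of
length $n_j$ belongs to $Y_j$, for each $j<r$. Fix such a tuple. Let
$\sigma_1,\ldots,\sigma_k$ list the functions $s\to 2$ in lexicographic order,
and let $g(t)=m_l$ if $t\rest s=\sigma_l$. If $s_j$ separates
$(t_1,\ldots,t_{n_j})$, then $t_1\rest s,\ldots,t_{n_j}\rest s$ is strictly
increasing. So $g(\bar t\,)$ is a subsequence of $(m_1,\ldots,m_k)$, and it
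belongs to $Y_j$. Thus $g\in\bigcap_{j<r}G(s_j,Y_j)$, and the Claim is proved.
\medskip

Let $\mathcal B$ be a base of $F$ of size $\mu$. For each sequence
$\bar X=\la X_k:k<\omega\ra$ of members of $\mathcal B$ let
$$Z(\bar X)=\{(i,g)\in I\times G: i\in X_{\|g\|}\}.$$
Let $F'$ be generated by the sets $I\times G(s,Y)$ and $Z(\bar X)$. To find a
point in finitely many of them, first choose $g$ by the Claim. Then $i$ only
has to belong to finitely many members of $F$. So $F'$ is a filter. Counting
the generators gives (a), and the constant sequences $\bar X$ give (b).

For each $b\in N^{[J]}$ fix a representation $b=[f_b,\bar t_b]$, with
$\bar t_b$ empty if $b\in N$, and let
$$h'(b)(i,g)=h\bigl(f_b(g(\bar t_b))\bigr)(i).$$
Then (c) holds. Suppose $\mn^{[J]}\models\varphi(b_1,\ldots,b_r)$. Add dummy
variables to the fixed representations so that $b_j=[f_j,\bar t\,]$ for one
$n$-tuple $\bar t$. We still have $h'(b_j)(i,g)=h(f_j(g(\bar t\,)))(i)$. By
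(I1),
$$Y=\{\bar m:\mn\models\varphi(f_1(\bar m),\ldots,f_r(\bar m))\}\in U^n.$$
For each $k$ only finitely many $\bar m\in Y$ have all their entries $\le k$.
Hence there is $X_k\in\mathcal B$ such that
\begin{equation}\label{true}
\mm\models\varphi\bigl(h(f_1(\bar m))(i),\ldots,h(f_r(\bar m))(i)\bigr)
\end{equation}
for all these $\bar m$ and all $i\in X_k$. Let $s$ separate $\bar t$, and
suppose
$$(i,g)\in (I\times G(s,Y))\cap Z(\bar X).$$
Then $\bar m=g(\bar t\,)$ belongs to $Y$, its entries are $\le\|g\|$, and
$i\in X_{\|g\|}$. So (\ref{true}) holds, which means that
$\mm\models\varphi(h'(b_1)(i,g),\ldots,h'(b_r)(i,g))$. \qed

Given $\mm$, define an elementary chain $\la\mm_\alpha:\alpha\le\omega_1\ra$
by
$$\mm_0=\mm,\qquad \mm_{\alpha+1}=\mm_\alpha^{[J]},\qquad
\mm_\delta=\bigcup_{\alpha<\delta}\mm_\alpha\ \mbox{ for limit }\delta.$$

\begin{lemma}\label{chain}
If $\lambda\ge2^{\aleph_0}$, then $\mm_1$ has an approximation in $\mm$ of
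weight $\le\lambda$. If $\lambda^{\aleph_0}=\lambda$, then so does
$\mm_{\omega_1}$.
\end{lemma}

\pf The model $\mm$ has an approximation in itself of weight $1$, with a
one-point index set. Lemma~\ref{step} now gives the first assertion.

Suppose $\lambda^{\aleph_0}=\lambda$. Let $I_\alpha$ be the set of functions
$\alpha\to G$. By induction on $\alpha\le\omega_1$ we define approximations
$(I_\alpha,F_\alpha,h_\alpha)$ of $\mm_\alpha$ in $\mm$, of weight
$\le\lambda$, such that for $\beta<\alpha$:
\begin{description}
\item[(i)] $\{i\in I_\alpha:i\rest\beta\in X\}\in F_\alpha$ for all
$X\in F_\beta$.
\item[(ii)] $h_\alpha(a)(i)=h_\beta(a)(i\rest\beta)$ for all $a\in M_\beta$
and $i\in I_\alpha$.
\end{description}
We start with the approximation of weight $1$. At successor steps we identify
$I_{\alpha+1}$ with $I_\alpha\times G$ and apply Lemma~\ref{step}. At a limit
$\alpha$ we define $h_\alpha$ by (ii), and let $F_\alpha$ consist of all
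supersets of the sets displayed in (i), for $\beta<\alpha$. Those sets are
non-empty, and by the induction hypothesis they are closed under finite
intersections. So $F_\alpha$ is a filter, with a base of size at most
$\lambda\cdot\aleph_1=\lambda$. Every finite subset of $M_\alpha$ lies in an
earlier $M_\beta$, so we have an approximation. \qed

\section{Stable theories}\label{sec3}

So far the theory of $\mm$ was arbitrary. If it is stable, the models of
Lemma~\ref{chain} are highly saturated. The argument is Shelah's method of
obtaining saturation from large indiscernible sets \cite[III.3]{Sh}. The model
$\mm_1$ is an Ehrenfeucht-Mostowski model, and the fact that such models can
be saturated when the theory is superstable is also due to Shelah. For a
related description of stable models by terms with infinitely many arguments,
see \cite{CS}.

We use two standard facts about a stable theory $T$
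\cite[Chapters II and III]{Sh}. We write $S(A)$ for the set of complete
$1$-types over $A$.

\begin{description}
\item[(S1)] A formula with parameters holds of finitely many or of all but
finitely many members of an infinite indiscernible set. The formulas over $A$
of the second kind form the {\em average} of the set over $A$.
\item[(S2)] Suppose $\mn\models T$ and $q\in S(N)$ is not realized in $\mn$.
There is a countable $B\subseteq N$, finite if $T$ is superstable, such that
every $\aleph_1$-saturated $\mn'\preccurlyeq\mn$ with $B\subseteq N'$ contains
a countably infinite indiscernible set whose average over $N$ is $q$.
\end{description}

\noindent For (S2) one takes $B$ over which $q$ does not fork, and then a
Morley sequence in $\mn'$ of the stationary type
$q\rest\mathrm{acl}^{\mathrm{eq}}(B)$.

\begin{lemma}\label{sat}
Let $\mm\models T$. If $T$ is stable, then $\mm_{\omega_1}$ is
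$2^\lambda$-saturated. If $T$ is superstable, then $\mm_1$ is
$2^\lambda$-saturated.
\end{lemma}

\pf Let $\mn$ be the model in question, $A\subseteq N$, $|A|<2^\lambda$ and
$p\in S(A)$. Extend $p$ to $q\in S(N)$. We may assume that $q$ is not realized
in $\mn$. Let $B$ be as in (S2). We first find a model $\mn''$ and a set
$J'\subseteq J$ of size $2^\lambda$ such that
$$\mn''\preccurlyeq(\mn'')^{[J']}\preccurlyeq\mn$$
and $\mn''$ has an $\aleph_1$-saturated elementary submodel containing $B$.
\medskip

\noindent{\bf Case 1:} $\mn=\mm_{\omega_1}$. Choose $\alpha<\omega_1$ with
$B\subseteq M_\alpha$, and let $\mn''=\mm_{\alpha+1}$ and $J'=J$. The required
submodel is $\mm_\alpha^{[\{t\}]}$, for any $t\in J$.
\medskip

\noindent{\bf Case 2:} $\mn=\mm_1$ and $B$ is finite. Choose a finite
non-empty $v\subseteq J$ with $B\subseteq M^{[v]}$, and let $\mn''=\mm^{[v]}$.
By (I2) and (I3) this model is itself $\aleph_1$-saturated. Let $J'$ be the
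set of elements of $J$ above $v$, and identify $(\mn'')^{[J']}$ with
$\mm^{[v\cup J']}$ by (I3).
\medskip

By (S2) there is a one-one $f:\omega\to N''$ whose range is an indiscernible
set with average $q$ over $N$. Consider the subset
$$H=\{f(m):m<\omega\}\cup\{[f,t]:t\in J'\}$$
of $(\mn'')^{[J']}$. For $U^n$-almost all $\bar m$ the entries of $\bar m$ are
distinct and avoid a given finite subset of $\omega$. So by (I1) the listed
elements of $H$ are distinct and $H$ is an indiscernible set. By (S1) its
average over $N$ is again $q$. Thus each formula of $p$ fails for only
finitely many members of $H$. As $|A|+\aleph_0<2^\lambda=|H|$, some member of
$H$ realizes $p$. \qed

\noindent{\bf Proof of Theorem~\ref{stable}. }
By Lemmas~\ref{embed} and~\ref{chain}, the model $\mm_{\omega_1}$ in case (a),
and the model $\mm_1$ in case (b), can be elementarily embedded into
$\mm^\lambda/D$. By Lemma~\ref{sat} it is $2^\lambda$-saturated, and therefore
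$(2^\lambda)^+$-universal. \qed

We always have $\mu(D)\ge2^{\aleph_0}$, so for $\lambda<2^{\aleph_0}$ Problem
19 has a positive answer for stable theories by $(*)$. Hence:

\begin{corollary}
If the theory of $\mm$ is superstable, then $\mm^\lambda/D$ is
$\lambda^{++}$-universal for every infinite $\lambda$ and every regular
ultrafilter $D$ on $\lambda$.
\end{corollary}

\section{Unstable theories}\label{sec4}

The idea of working at a singular cardinal above a strongly compact cardinal
comes from \cite{KSV1}. The ultrafilters we use are sums of regular
ultrafilters. They resemble the doubly regular filters of \cite{KSV2}, except
that now there are few summands and each of them is small.

\begin{definition}\label{sum}
Let $\lambda$ be singular, $\nu=\cof(\lambda)$, and let
$\la\lambda_i:i<\nu\ra$ be an increasing sequence of infinite cardinals
cofinal in $\lambda$. An ultrafilter $D$ on $\lambda$ is a {\em short sum} if
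there are a partition $\la u_i:i<\nu\ra$ of $\lambda$ with $|u_i|=\lambda_i$,
regular ultrafilters $D_i$ on $u_i$, and a uniform ultrafilter $E$ on $\nu$,
such that
$$A\in D\iff\{i<\nu:A\cap u_i\in D_i\}\in E.$$
\end{definition}

\begin{observation}\label{obs}
\begin{enumerate}
\item Short sums exist on every singular cardinal, since the $D_i$ and $E$ can
be chosen freely.
\item A short sum is regular. Indeed, if $\{A^i_\alpha:\alpha<\lambda_i\}$ is
a regular family in $D_i$, then the sets
$\bigcup\{A^i_\alpha:i<\nu,\ \alpha<\lambda_i\}$, $\alpha<\lambda$, form a
regular family in $D$.
\item $\mm^\lambda/D\cong\prod_E\mm^i$, where $\mm^i=\mm^{u_i}/D_i$, and
similarly for ultraproducts.
\end{enumerate}
\end{observation}

Let $\mathcal U$ be an ultrafilter on $\lambda^+$. The
{\em $\mathcal U$-average} of a sequence
$\mathbf a=\la\bar a_\alpha:\alpha<\lambda^+\ra$ of $n$-tuples from a model
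$\mn$ is the complete type
$$\Av(\mathbf a)=\{\varphi(\bar x,\bar b):\bar b\in N,\
\{\alpha:\mn\models\varphi(\bar a_\alpha,\bar b)\}\in\mathcal U\}.$$
We show that an ultrapower by a short sum has few averages, while a universal
model of an unstable theory has many.

\begin{lemma}\label{few}
Suppose $\lambda$ is a singular strong limit cardinal of cofinality $\nu$, $D$
is a short sum on $\lambda$, $|M|<\lambda$, and $\mathcal U$ is
$(2^\nu)^+$-complete. Then there are at most $2^\lambda$ $\mathcal U$-averages
of sequences of $n$-tuples from $\mm^\lambda/D$.
\end{lemma}

\pf Identify $\mm^\lambda/D$ with $\prod_E\mm^i$ and fix a representative
$\la a(i):i<\nu\ra$ of each element $a$. Note that $|M^i|<\lambda$. Given
$\mathbf a$, let $p_i$ be the $\mathcal U$-average, in the model $\mm^i$, of
the sequence $\la\bar a_\alpha(i):\alpha<\lambda^+\ra$. There are fewer than
$\lambda$ types over each $M^i$, so there are at most
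$\lambda^\nu\le2^\lambda$ possibilities for $\la p_i:i<\nu\ra$. It suffices to
show that this sequence determines $\Av(\mathbf a)$.

Given $\varphi(\bar x,\bar b)$, let
$$X_\alpha=\{i<\nu:\mm^i\models\varphi(\bar a_\alpha(i),\bar b(i))\}.$$
Since $\mathcal U$ is $(2^\nu)^+$-complete, there is $X\subseteq\nu$ such that
$X_\alpha=X$ for $\mathcal U$-almost all $\alpha$. By the definition of $p_i$,
$$X=\{i<\nu:\varphi(\bar x,\bar b(i))\in p_i\}.$$
By \L o\'s's Theorem, $\varphi(\bar x,\bar b)\in\Av(\mathbf a)$ if and only if
$X\in E$. \qed

\begin{lemma}\label{many}
Suppose $2^\lambda=\lambda^+$, $\mathcal U$ is uniform, and $\mn$ is a
$\lambda^{++}$-universal model of an unstable theory. Then for some $n$ there
are at least $2^{\lambda^+}$ $\mathcal U$-averages of sequences of $n$-tuples
from $\mn$.
\end{lemma}

\pf Order the functions $\lambda^+\to2$ lexicographically, and let $Q$ be the
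set of those that are eventually $0$. Then $|Q|=2^\lambda=\lambda^+$. By the
order property \cite[II.2]{Sh}, compactness and universality, there are a
formula $\varphi(\bar y,\bar x)$ and $n$-tuples $\bar c_t$, $t\in Q$, in $\mn$
such that
$$\mn\models\varphi(\bar c_s,\bar c_t)\iff s<t.$$
Let $\eta:\lambda^+\to2$ be outside $Q$. For $\alpha<\lambda^+$ let
$\eta_\alpha\in Q$ agree with $\eta$ below $\alpha$ and be $0$ from $\alpha$
on. Let $p_\eta$ be the $\mathcal U$-average of
$\la\bar c_{\eta_\alpha}:\alpha<\lambda^+\ra$. If $t\in Q$ and $\alpha$ is
above the first difference of $t$ and $\eta$, then $t<\eta_\alpha$ if and only
if $t<\eta$. As $\mathcal U$ is uniform,
$$\varphi(\bar c_t,\bar x)\in p_\eta\iff t<\eta.$$
If $\eta<\rho$ are outside $Q$ and first differ at $\delta$, then
$\eta<\rho_{\delta+1}<\rho$. Hence $p_\eta\ne p_\rho$. \qed

\noindent{\bf Proof of Theorem~\ref{unstable}. }
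We show that {\em every} short sum $D$ on $\lambda$ is as required. It is
regular by Observation~\ref{obs}. By Solovay's theorem that the Singular
Cardinals Hypothesis holds above a strongly compact cardinal \cite{So}, we
have $2^\lambda=\lambda^+$. By strong compactness the filter of cobounded
subsets of $\lambda^+$ extends to a $\kappa$-complete ultrafilter
$\mathcal U$. As $\kappa$ is inaccessible, $2^{\cof(\lambda)}<\kappa$. If
$|M|<\lambda$, the theory of $\mm$ is unstable and $\mm^\lambda/D$ is
$\lambda^{++}$-universal, then Lemmas~\ref{few} and~\ref{many} give
$2^{\lambda^+}\le\lambda^+$, a contradiction. \qed

\section{Isomorphism of ultrapowers}\label{sec5}

To refute Problem 18 for an unstable theory we find a model of size exactly
$\lambda$ whose ultrapower {\em is} $\lambda^{++}$-universal, and compare it
with a countable model. This calls for a square principle which is weak enough
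to coexist with a strongly compact cardinal.

Recall that an ultrafilter $W$ on $\theta$ is {\em good} if for every
$\phi:[\theta]^{<\aleph_0}\to W$ which reverses inclusion there are sets
$X_j\in W$, $j<\theta$, with $\bigcap_{j\in w}X_j\subseteq\phi(w)$ for all
non-empty finite $w$. By theorems of Keisler and Kunen, countably incomplete
good ultrafilters exist on every infinite $\theta$, they are regular, and
their ultraproducts are $\theta^+$-saturated (see \cite[6.1]{CK} and
\cite[VI.2, VI.3]{Sh}).

Throughout this section we fix:
\begin{itemize}
\item infinite cardinals $\nu<\kappa<\lambda$, where $\lambda$ is a strong
limit cardinal of cofinality $\nu$;
\item an increasing sequence of cardinals $\la\lambda_i:i<\nu\ra$, cofinal in
$\lambda$, with $\lambda_0\ge\kappa$;
\item a countably incomplete good ultrafilter $W$ on $\kappa$;
\item a function $e:\kappa\to\nu$ such that $\{\xi:e(\xi)\ge i\}\in W$ for all
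$i<\nu$.
\end{itemize}
For the last item, take a regular family $\{A_i:i<\kappa\}$ in $W$ and let
$e(\xi)=\max(\{0\}\cup\{i<\nu:\xi\in A_i\})$. The following variant of $\sfin$
has a smaller index set and allows larger sets.

\begin{description}
\item[$\ssm:$] There are sets $C^\xi_\alpha$, for $\alpha<\lambda^+$ and
$\xi<\kappa$, such that
\begin{description}
\item[(i)] $\alpha\in C^\xi_\alpha\subseteq\alpha+1$.
\item[(ii)] If $\beta\le\alpha$, then $\{\xi:\beta\in C^\xi_\alpha\}\in W$.
\item[(iii)] If $\beta\in C^\xi_\alpha$, then
$C^\xi_\beta=C^\xi_\alpha\cap(\beta+1)$.
\item[(iv)] $|C^\xi_\alpha|\le\lambda_{e(\xi)}$.
\end{description}
\end{description}

The next lemma is proved by the method of \cite{KS1}.

\begin{lemma}\label{univ}
Assume $\ssm$. Every theory $T$ has a model $\mn$ of size $\lambda$ such that
$\mn^\kappa/W$ is $\lambda^{++}$-universal.
\end{lemma}

\pf Let $\mn$ be the union of an elementary chain $\la\mn_i:i<\nu\ra$ of
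models of $T$, where $\mn_i$ is $\lambda_i^+$-saturated and of size
$2^{\lambda_i}$. Let $\{a_\alpha:\alpha<\lambda^+\}$ enumerate a model of $T$,
possibly with repetitions. Fix $\xi<\kappa$. By induction on $\alpha$ we
choose $f_\alpha(\xi)\in N_{e(\xi)}$ so that the map
$$a_\beta\mapsto f_\beta(\xi)\qquad(\beta\in C^\xi_\alpha)$$
is well defined and elementary. By (iii), a finite subset of
$C^\xi_\alpha\setminus\{\alpha\}$ with largest element $\beta$ is contained in
$C^\xi_\beta$. So the part of the map that is already defined is elementary.
By (iv) and the saturation of $\mn_{e(\xi)}$ it can be extended to $a_\alpha$.

By (ii), a finite subset of $\lambda^+$ with largest element $\alpha$ is
contained in $C^\xi_\alpha$ for $W$-almost all $\xi$. Hence
$a_\alpha\mapsto f_\alpha/W$ is an elementary embedding. \qed

We force $\ssm$ by initial segments, as is usual for square sequences (see
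\cite{CFM}). The goodness of $W$ makes the forcing closed at small
cofinalities.

\begin{lemma}\label{force}
There is a $\kappa^+$-directed closed forcing $\PP$ which adds no new
$\lambda$-sequences of ground model sets and forces $\ssm$.
\end{lemma}

\pf A condition is a family $\la C^\xi_\alpha:\alpha\le\gamma,\ \xi<\kappa\ra$
satisfying (i)--(iv), where $\gamma<\lambda^+$ is called its {\em top}. The
order is end extension. There is a condition with top $0$. A condition with
top $\gamma$ extends to one with top $\gamma+1$, by putting
$C^\xi_{\gamma+1}=C^\xi_\gamma\cup\{\gamma+1\}$.
\medskip

\noindent{\bf Claim 1:} Every directed set of at most $\kappa$ conditions has
a common extension.
\medskip

Compatible conditions are comparable. So it suffices to extend a chain of
conditions with strictly increasing tops $\gamma_j$, $j<\delta$, where
$\delta\le\kappa$ is a limit ordinal. Let $\gamma=\sup_j\gamma_j$. By (ii) and
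goodness there are $X_j\in W$, $j<\delta$, such that
$$j<j'\mbox{ and }\xi\in X_j\cap X_{j'}\ \Rightarrow\
\gamma_j\in C^\xi_{\gamma_{j'}}.$$
Let
$$C^\xi_\gamma=\{\gamma\}\cup\bigcup\{C^\xi_{\gamma_j}:j<\delta,\ \xi\in X_j\}.$$
The sets in this union end extend one another, which gives (iii). There are at
most $\kappa\le\lambda_{e(\xi)}$ of them, which gives (iv). If
$\beta\le\gamma_j$, then $\beta\in C^\xi_\gamma$ for every $\xi\in X_j$ with
$\beta\in C^\xi_{\gamma_j}$, which gives (ii). Claim 1 is proved.
\medskip

\noindent{\bf Claim 2:} If $\mu<\lambda$ is an infinite cardinal and $O_j$,
$j<\mu$, are dense open subsets of $\PP$, then $\bigcap_{j<\mu}O_j$ is dense.
\medskip

Let $X=\{\xi:\lambda_{e(\xi)}\ge\mu\}$, so that $X\in W$. Starting from any
condition $p_0$ we build successive extensions $p_j$, $j\le\mu$, with strictly
increasing tops $\gamma_j$, such that $p_{j+1}\in O_j$ and
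\begin{equation}\label{thread}
\gamma_{j'}\in C^\xi_{\gamma_j}\quad\mbox{for all $j'\le j$ and $\xi\in X$.}
\end{equation}
Given $p_j$, extend it to a member of $O_j$, with top $\beta$ say. Let
$\gamma_{j+1}=\beta+1$ and
$$C^\xi_{\beta+1}=\begin{cases}
C^\xi_\beta\cup\{\beta+1\}&\mbox{if }\gamma_j\in C^\xi_\beta,\\
C^\xi_{\gamma_j}\cup\{\beta+1\}&\mbox{otherwise.}
\end{cases}$$
The first case holds for $W$-almost all $\xi$, so we get a condition. In both
cases $C^\xi_{\gamma_j}\subseteq C^\xi_{\beta+1}$, so (\ref{thread}) is
preserved. For limit $j$ let $\gamma_j=\sup_{j'<j}\gamma_{j'}$ and
$$C^\xi_{\gamma_j}=\begin{cases}
\{\gamma_j\}\cup\bigcup_{j'<j}C^\xi_{\gamma_{j'}}&\mbox{if }\xi\in X,\\
\{\gamma_j\}&\mbox{otherwise.}
\end{cases}$$
Here (ii) holds as $X\in W$, (iii) holds by (\ref{thread}), and (iv) holds as
$|j|\le\mu\le\lambda_{e(\xi)}$ for $\xi\in X$. The condition $p_\mu$ belongs
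to every $O_j$. Claim 2 is proved.
\medskip

An intersection of $\lambda$ dense open sets is the intersection of $\nu$
intersections of fewer than $\lambda$ of them. By Claim 2, used twice, it is
dense. Hence no new $\lambda$-sequences are added. In particular $\lambda^+$
is preserved, and the objects fixed at the beginning of this section keep
their properties. It also follows, by induction on $\gamma<\lambda^+$, that
the conditions with top $\ge\gamma$ are dense. So the union of a generic
filter witnesses $\ssm$. \qed

It remains to choose $D$. For the sake of the stable theories we want
$\mu(D)>\lambda$. We arrange this with a measurable cardinal, a device used by
Malliaris and Shelah \cite{MS} for products of ultrafilters.

\begin{lemma}\label{ultra}
If $\nu$ is measurable, there is a short sum $D$ on $\lambda$ such that
\begin{description}
\item[(a)] $\mu(D)>\lambda$,
\item[(b)] $\mn^\kappa/W$ can be elementarily embedded into $\mn^\lambda/D$,
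for every model $\mn$.
\end{description}
\end{lemma}

\pf Let $E$ be a non-principal $\nu$-complete ultrafilter on $\nu$, and let
$W_i$ be a countably incomplete good ultrafilter on $\lambda_i$. Identify the
piece $u_i$ in Definition~\ref{sum} with $\lambda_i\times\kappa$, and let
$$A\in D_i\iff\{\zeta<\lambda_i:\{\xi<\kappa:(\zeta,\xi)\in A\}\in W\}\in W_i.$$
Then $D_i$ is regular because $W_i$ is. Let $D$ be the resulting short sum. We
have
$$\mn^\lambda/D\cong\prod\nolimits_E\bigl((\mn^\kappa/W)^{\lambda_i}/W_i\bigr),$$
and the diagonal embedding gives (b).

For (a), write an infinite ultraproduct of finite sets modulo $D$ as
$\prod_EP_i$, where $P_i$ is an ultraproduct modulo $D_i$. If $P_i$ were
finite for $E$-almost all $i$, then by countable completeness its size would
be constant almost everywhere, and $\prod_EP_i$ would be finite. So we may
assume that every $P_i$ is infinite. Since $P_i$ is also an ultraproduct
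modulo $W_i$, it is $\lambda_i^+$-saturated, and hence $|P_i|>\lambda_i$.
Given $f_\alpha\in\prod_iP_i$, $\alpha<\lambda$, choose
$f(i)\in P_i\setminus\{f_\alpha(i):\alpha<\lambda_i\}$. Then $f$ differs from
each $f_\alpha$ modulo $E$. Thus $|\prod_EP_i|>\lambda$. \qed

\noindent{\bf Proof of Theorem~\ref{both}. }
By Laver's theorem \cite{La} we may start with a supercompact cardinal
$\kappa$ which remains supercompact after any $\kappa$-directed closed
forcing. Let $\nu<\kappa$ be measurable and $\lambda=\beth_{\kappa+\nu}$. Fix
$\la\lambda_i:i<\nu\ra$, $W$ and $e$ as above, and force with the poset of
Lemma~\ref{force}. In the extension $\kappa$ is supercompact, $\nu$ is
measurable, $\lambda$ is a strong limit cardinal of cofinality $\nu$, and
$\ssm$ holds. By \cite{So}, $2^\lambda=\lambda^+$. We work in the extension,
and let $D$ be given by Lemma~\ref{ultra}.
\medskip

\noindent{\bf Case 1:} $T$ is stable. By $(*)$ and Lemma~\ref{ultra}(a),
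$\mm^\lambda/D$ is $\lambda^+$-saturated for every $\mm\models T$. This gives
(b) and (c). If $|M|\le\lambda$, then the ultrapower has size
$2^\lambda=\lambda^+$, so it is saturated. Now (d) follows from the uniqueness
of saturated models.
\medskip

\noindent{\bf Case 2:} $T$ is unstable. Let $\mm$ be any countable model of
$T$. Since $D$ is a short sum, the proof of Theorem~\ref{unstable} shows that
$\mm^\lambda/D$ is not $\lambda^{++}$-universal. So (b) and (c) fail. By
Lemma~\ref{univ} and Lemma~\ref{ultra}(b), there is $\mn\models T$ of size
$\lambda$ such that $\mn^\lambda/D$ is $\lambda^{++}$-universal. The two
ultrapowers are not isomorphic, so (d) fails. \qed

\section{Concluding remarks}\label{sec6}

At the cardinals of Corollary~\ref{dichotomy}, Problem 19 is now decided for
every countable theory. On the positive side one case is covered neither by
$(*)$ nor by Theorem~\ref{stable}: that of a stable, unsuperstable theory with
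the finite cover property, when $2^{\aleph_0}\le\lambda<\lambda^{\aleph_0}$.
The obstacle is the number of sets $Z(\bar X)$ in Lemma~\ref{step}.
\medskip

\noindent{\bf Question 1:\ } Let $\lambda$ be a strong limit cardinal of
cofinality $\omega$. Is $\mm^\lambda/D$ $\lambda^{++}$-universal for every
stable $\mm$ and every regular ultrafilter $D$ on $\lambda$?
\medskip

Theorem~\ref{both} shows that, granted the consistency of a supercompact
cardinal, a positive answer to Problem 18 cannot be proved for any unstable
theory, even assuming $2^\lambda=\lambda^+$. For stable theories, however, we
obtained isomorphism only by making $\mu(D)$ large.
\medskip

\noindent{\bf Question 2:\ } For which stable theories with the finite cover
property does Problem 18 have a positive answer for all regular ultrafilters?
\medskip

Our counterexamples live above a strongly compact cardinal, and
Lemma~\ref{few} uses a very complete ultrafilter on $\lambda^+$.
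\medskip

\noindent{\bf Question 3:\ } Is it consistent that
$(\mathbb Q,<)^{\aleph_\omega}/D$ fails to be $\aleph_{\omega+2}$-universal
for some regular ultrafilter $D$ on $\aleph_\omega$?

\end{document}
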